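\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact alignment threshold for vortex patterns in anisotropic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when anisotropy forces the vortices of a rotating Bose-Einstein condensate onto a line. For the Thomas-Fermi energy of any number $N\ge3$ of vortices, we prove that the chain on the soft axis is the ground state if and only if the aspect ratio of the trap is at least $\sqrt{N-1}$. In this whole range the chain is the only local minimum, so that no metastable pattern survives. Just below the threshold there are exactly two local minima, which are mirror-image zig-zags, and we obtain their amplitude to leading order. The alignment is therefore continuous and free of hysteresis. The proof is analytic and rests on a sum rule obeyed by every equilibrium.
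\end{abstract}

\maketitle

A rotating Bose-Einstein condensate (BEC) stores angular momentum in quantized vortices, whose positions result from a competition between their mutual repulsion and the trap. In the Thomas-Fermi (TF) limit this competition is described by an energy that depends only on the positions of the cores \cite{AftalionDu,IgnatMillot}. The energy is simple but not convex, and its minimizers are usually found numerically.

Anisotropy of the trap changes the patterns qualitatively. Aftalion and Du conjectured that, for a given number $N$ of vortices, a sufficiently elongated trap places all of them on its long axis \cite{AftalionDu}. McEndoo and Busch observed such an alignment in simulations of the Gross-Pitaevskii equation \cite{McEndoo}. Lo Gullo, Busch and Paternostro minimized the TF energy numerically for $N=7$, $8$ and $18$, and followed the pattern from an Abrikosov-like cluster through a zig-zag to a line, which is reached at an $N$-dependent eccentricity $\lambda_L$ \cite{LoGullo}.

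The line itself is well understood. Its vortices sit at the zeros of a Hermite polynomial, by a theorem of Stieltjes \cite{Szego}, and its small oscillations are governed by a matrix with integer spectrum \cite{Calogero,Ahmed,Aref}. For the equivalent problem of logarithmically interacting charges, Apolinario, Partoens and Peeters obtained the eigenfrequencies of the line and the anisotropy at which it buckles, and identified a second-order transition in their simulations \cite{Apolinario}. The analogous instability of ion crystals has a detailed Landau theory \cite{Fishman}. An analysis near the line, however, cannot exclude a distant pattern of lower energy, and numerical searches are restricted to particular $N$. To our knowledge, the range in which the line is the ground state has not been established for general $N$.

Here we solve this global problem. We prove that
\begin{equation}
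\label{eq:threshold}
\lambda_L=\frac{1}{\sqrt{N-1}}
\end{equation}
is the exact ground-state threshold for every $N\ge3$, and that for $\lambda\le\lambda_L$ the energy has no other local minimum anywhere in configuration space. This settles the conjecture of Ref.~\cite{AftalionDu} with the optimal constant. We first use the balance of the superfluid flow at the cores to reduce the problem to an inequality for a single pair of vortices. We then derive that inequality from stability. Finally, we classify the stable patterns just beyond the threshold.

\section{Vortex pattern}
\label{sec:pattern}

Consider a two-dimensional BEC in a rotating harmonic trap with eccentricity parameter $\lambda=\omega_Y/\omega_X\le1$. In the TF limit, $N$ singly quantized vortices at the rescaled positions ${\bf r}_j=(X_j,Y_j)$ have the energy \cite{IgnatMillot,LoGullo}
\begin{equation}
\label{eq:U}
\frac{U}{\pi\rho_0}=\sum_j\frac{X_j^2+\lambda^2Y_j^2}{1+\lambda^2}-\sum_{j\ne k}\ln|{\bf r}_j-{\bf r}_k|,
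\end{equation}
where $\rho_0$ is the central density. Ignat and Millot derived it rigorously from the Gross-Pitaevskii functional at fixed $N$ and $\lambda$ \cite{IgnatMillot}. All our statements concern this energy.

We put the soft direction along the real axis by setting
\begin{equation}
z_j=x_j+iy_j=\frac{\lambda(Y_j-iX_j)}{\sqrt{1+\lambda^2}},\qquad \kappa=\lambda^{-2}.
\end{equation}
Up to an additive constant, $U=2\pi\rho_0W$ with
\begin{equation}
\label{eq:W}
W=\frac12\sum_j(x_j^2+\kappa y_j^2)-\sum_{j<k}\ln|z_j-z_k|.
\end{equation}
An \emph{equilibrium} is a critical point of $W$, that is, a solution of
\begin{equation}
\label{eq:eq}
\sum_{k\ne j}\frac1{z_j-z_k}=x_j-i\kappa y_j=\frac{\kappa+1}{2}\bar z_j-\frac{\kappa-1}{2}z_j .
\end{equation}
We call it \emph{stable} if the Hessian of $W$ is positive semidefinite, so that every local minimum is stable. Since $W\to+\infty$ at collisions and at infinity, a global minimum exists. Patterns that differ only by the labels of the vortices are identified.

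If all $y_j$ vanish, Eq.~\eqref{eq:eq} says that $\Pi(x)=\prod_j(x-x_j)$ divides $\Pi''-2x\Pi'$. Hence $\Pi''-2x\Pi'+2N\Pi=0$, and the $x_j$ are the zeros $h_1<\dots<h_N$ of the Hermite polynomial $H_N$ \cite{Szego}. This pattern is an equilibrium for every $\kappa$, and we call it the \emph{chain}.

Our results, valid for every $N\ge3$, are the following.

\smallskip
(A) \emph{For $\kappa\ge N-1$ the chain is the only stable equilibrium. It is thus the unique ground state, and there is no other local minimum.}

\smallskip
(B) \emph{For $\kappa<N-1$ the chain is not stable. There is a $\kappa_N<N-1$ such that for $\kappa_N<\kappa<N-1$ there are exactly two stable equilibria. Both are ground states. With $\Delta=N-1-\kappa$, they are the zig-zags}
\begin{equation}
\label{eq:zigzag}
x_j=h_j+O(\Delta),\quad y_j=\pm\sqrt{\frac{\Delta}{\Gamma_N}}\,\phi_j+O(\Delta^{3/2}),
\end{equation}
\emph{where $\phi$ is the unit vector with $\phi_j\propto1/H_N'(h_j)$ and $\Gamma_N>0$ is given by Eq.~\eqref{eq:Gamma}.}

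\smallskip
The first sentence of (B) is the known linear instability \cite{Apolinario}. We prove (A) in Secs.~\ref{sec:flow} and \ref{sec:pairs}, and (B) in Sec.~\ref{sec:modes}. Stability cannot be dropped from (A), because $z_j=ih_j/\sqrt\kappa$ is also an equilibrium for every $\kappa$.

For $N=7$, $8$ and $18$, Eq.~\eqref{eq:threshold} gives $\lambda_L\simeq0.408$, $0.378$ and $0.243$. For five vortices it gives an aspect ratio $1/\lambda_L=2$, close to the value $1.9$ found at finite interaction strength in Ref.~\cite{McEndoo}.

\section{Superfluid flow at the cores}
\label{sec:flow}

Equation~\eqref{eq:eq} states that, at each core, the flow induced by the other vortices cancels the drift caused by the rotating trap. In this Section we draw three consequences from it: a balance equation for a pair, a bound on the surroundings of a pair, and a sum rule for the whole pattern. None of them uses stability.

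Fix two vortices $j\ne k$ and write
\begin{equation}
d=z_j-z_k=|d|e^{i\theta},\quad c=\cos\theta,\quad s=\sin\theta .
\end{equation}
We attach the indices $jk$ to such quantities only when several pairs are involved. The length of the pair enters through
\begin{equation}
\label{eq:PM}
\begin{aligned}
P&=\tfrac14(\kappa+1)|d|^2, & \delta&=P-1,\\
M&=\tfrac14(\kappa-1)|d|^2, & V&=1-\tfrac12|d|^2 .
\end{aligned}
\end{equation}
Note that $M=V+\delta$ and $V<1$.

We locate any third vortex $l$ in the frame of the pair by
\begin{equation}
z_l=\frac{z_j+z_k}{2}+\frac d2\,\zeta,\qquad \zeta=\tau+i\nu .
\end{equation}
The pair sits at $\zeta=\pm1$. In units of $|d|/2$, the height of $l$ above the midpoint is $\eta=s\tau+c\nu$. We also define
\begin{equation}
\chi=\frac{2}{\zeta^2-1}=|\chi|e^{i\psi},\qquad u=|\zeta\chi|^2 .
\end{equation}
The ratios $f=d/(z_l-z_j)=2/(\zeta-1)$ and $g=d/(z_l-z_k)=2/(\zeta+1)$ obey
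\begin{equation}
\label{eq:fg}
\begin{gathered}
f-g=fg=2\chi,\qquad f+g=2\zeta\chi,\\
\im f\,\im g=|\chi|^2\nu^2 .
\end{gathered}
\end{equation}
The last quantity is the squared sine of the angle subtended by the pair at $z_l$. For a function $F$ of the third vortex we use the unnormalized weighted sum
\begin{equation}
\av{F}=\sum_{l\ne j,k}|\chi_l|^2F_l ,
\end{equation}
and we set
\begin{equation}
S=\av{\nu^2},\qquad K=\av{\cos^2(\psi-\theta)} .
\end{equation}

Subtracting Eq.~\eqref{eq:eq} for $k$ from that for $j$ and multiplying by $d/2$ gives
\begin{equation}
\label{eq:chi}
\sum_{l\ne j,k}\chi_l=Me^{2i\theta}-\delta .
\end{equation}
Since $\chi=|\chi|^2(\bar\zeta^2-1)/2$, this means that
\begin{equation*}
\av{\tau^2-\nu^2-1}=2M(c^2-s^2)-2\delta,\quad \av{\tau\nu}=-2Msc .
\end{equation*}
The identity $\nu^2+s^2-\eta^2=-s^2(\tau^2-\nu^2-1)-2sc\,\tau\nu$ then yields the \emph{balance equation}
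\begin{equation}
\label{eq:balance}
S+\av{s^2-\eta^2}=2s^2(V+2\delta).
\end{equation}

Next we use the real part of Eq.~\eqref{eq:eq} alone. Let $a_{jk}=\re\,(z_j-z_k)^{-1}=-a_{kj}$ and $a_{jj}=0$, so that
\begin{equation}
\label{eq:a}
\sum_ka_{jk}=x_j,\qquad a_{jk}(x_j-x_k)=c_{jk}^2 .
\end{equation}
For three distinct vortices, consider the fully symmetric combination
\begin{equation}
q_{jkl}=a_{lj}a_{lk}+a_{jk}a_{jl}+a_{kj}a_{kl}.
\end{equation}
By Eq.~\eqref{eq:fg},
\begin{equation}
\label{eq:menger}
\begin{aligned}
|d|^2q_{jkl}&=\re(fe^{-i\theta})\re(ge^{-i\theta})-c\re(fge^{-i\theta})\\
&=\tfrac12\re(f\bar g-fg)=|\chi|^2\nu^2 .
\end{aligned}
\end{equation}
Thus $q_{jkl}\ge0$. It is the inverse squared diameter of the circle through the three cores, and Eq.~\eqref{eq:menger} is the real form of Melnikov's curvature identity for the Cauchy kernel \cite{Melnikov}.

Put $Q_{jk}=\sum_{l\ne j,k}q_{jkl}=S/|d|^2$. Summing the definition of $q_{jkl}$ over $l$ and using Eq.~\eqref{eq:a}, we find
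\begin{equation}
\label{eq:off}
\sum_la_{lj}a_{lk}=Q_{jk}+2a_{jk}^2-c_{jk}^2\qquad(j\ne k).
\end{equation}
When summed over $k\ne j$, the left side becomes $\sum_la_{lj}(x_l-a_{lj})=\sum_{l\ne j}(c_{jl}^2-a_{jl}^2)-x_j^2$. Therefore
\begin{equation}
\label{eq:diag}
x_j^2+\sum_{l\ne j}\big(3a_{jl}^2+Q_{jl}\big)=2\sum_{l\ne j}c_{jl}^2 .
\end{equation}
Equations~\eqref{eq:off} and \eqref{eq:diag} extend to planar patterns the known sum rules for Hermite zeros \cite{Calogero,Ahmed}.

We now add Eq.~\eqref{eq:diag} for $j$ and for $k$. The right side is at most $4(N-2)+4c^2$. On the left we have $x_j^2+x_k^2\ge c^2|d|^2/2$. Because $Q_{jl}\ge q_{jkl}$ for $l\ne j,k$, we also have $\sum_{l\ne j}Q_{jl}\ge2Q_{jk}$, and likewise for $k$. Finally, Eq.~\eqref{eq:off} and $a_{lj}-a_{lk}=2\re(\chi_le^{-i\theta})/|d|$ give
\begin{equation*}
\sum_l(a_{jl}^2+a_{kl}^2)=\frac{6c^2+4K+2S}{|d|^2}-2c^2 .
\end{equation*}
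Collecting terms,
\begin{equation*}
\frac{10S+12K+18c^2}{|d|^2}-10c^2+\frac{c^2|d|^2}{2}\le4(N-2).
\end{equation*}
We multiply by $|d|^2/2=1-V$. If $\kappa\ge N-1$, the result is the \emph{confinement bound}
\begin{equation}
\label{eq:conf}
5S+6K+c^2V(8+V)\le8M=8(V+\delta).
\end{equation}

For the sum rule, let $w_j=x_jy_j+\sum_ka_{jk}y_k$. By the antisymmetry of $a_{jk}$ and Eq.~\eqref{eq:a},
\begin{equation*}
\begin{aligned}
\sum_jw_j^2={}&\sum_jy_j^2\Big(x_j^2+\sum_la_{lj}^2\Big)\\
&+\sum_{j\ne k}y_jy_k\Big(c_{jk}^2+\sum_la_{lj}a_{lk}\Big).
\end{aligned}
\end{equation*}
Equations~\eqref{eq:off} and \eqref{eq:diag} turn the right side into
\begin{equation*}
\sum_{j<k}\Big[2c_{jk}^2(y_j^2+y_k^2)-(Q_{jk}+2a_{jk}^2)(y_j-y_k)^2\Big].
\end{equation*}
Here $(y_j-y_k)^2=s^2|d|^2$, so the subtracted term is $s^2(S+2-2s^2)$. Moreover, multiplying the imaginary part of Eq.~\eqref{eq:eq} by $y_j$ and summing gives
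\begin{equation}
\label{eq:virial}
\kappa\sum_jy_j^2=\sum_{j<k}s_{jk}^2 .
\end{equation}
Substituting $c^2=1-s^2$, we arrive at the \emph{sum rule}
\begin{multline}
\label{eq:sumrule}
2(N-1-\kappa)\sum_jy_j^2=\sum_jw_j^2\\
+\sum_{j<k}s_{jk}^2\Big[S_{jk}-2s_{jk}^2V_{jk}+(y_j+y_k)^2\Big].
\end{multline}
It holds for every equilibrium and every $\kappa$. The left side changes sign exactly at the threshold, and the only term on the right that can be negative is $S-2s^2V$.

\section{Stability of vortex pairs}
\label{sec:pairs}

Throughout this Section the equilibrium is stable, $N\ge3$ and $\kappa\ge N-1$. In particular $M>0$. We shall prove that
\begin{equation}
\label{eq:pair}
S>2s^2V\quad\text{for every pair with }s\ne0 .
\end{equation}
This implies (A). Indeed, if any pair had $s\ne0$, the right side of Eq.~\eqref{eq:sumrule} would be positive while the left side is not. Hence all $s_{jk}$ vanish, Eq.~\eqref{eq:virial} gives $y_j=0$ for all $j$, and the pattern is the chain.

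We begin by expressing stability in the variables of a pair. The second variation of $W$ along a displacement $\xi\in\mathbb C^N$ is
\begin{equation}
\label{eq:hess}
p\|\xi\|^2+\re(\xi^{\mathsf T}T\xi),\qquad p=\frac{\kappa+1}{2},
\end{equation}
where $T$ is the complex symmetric matrix with entries
\begin{equation*}
T_{jk}=\frac{-1}{(z_j-z_k)^2},\quad T_{jj}=\sum_{k\ne j}\frac1{(z_j-z_k)^2}-\frac{\kappa-1}{2}.
\end{equation*}
The overall phase of $\xi$ is arbitrary, so stability gives $|\xi^{\mathsf T}T\xi|\le p\|\xi\|^2$. Polarization gives $|\xi'^{\mathsf T}T\xi|\le p(\|\xi\|^2+\|\xi'\|^2)/2$, and hence
\begin{equation}
\label{eq:norm}
\|T\xi\|\le p\|\xi\| .
\end{equation}
This form is useful because it accounts for the response of the other vortices even when $\xi$ displaces only two.

Take $\xi_j=1$, $\xi_k=-1$ and all other components zero. Equations~\eqref{eq:fg} and \eqref{eq:chi} give $d^2(T\xi)_l=-4\zeta_l\chi_l^2$ for $l\ne j,k$, and
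\begin{equation*}
d^2\big[(T\xi)_j-(T\xi)_k\big]=4Z,\qquad Z=1-\delta+\sum_{l\ne j,k}\chi_l^2 .
\end{equation*}
The components $j$ and $k$ therefore contribute at least $8|Z|^2/|d|^4$ to $\|T\xi\|^2$, and Eq.~\eqref{eq:norm} implies $|Z|^2+2\av u\le P^2$. Using $|Z|^2\ge2P\re Z-P^2$, we obtain the \emph{stability bound}
\begin{equation}
\label{eq:stab}
\av{\cos2\psi+u/P}\le2\delta .
\end{equation}

Suppose now that Eq.~\eqref{eq:pair} fails. Among the pairs with $s\ne0$ and $S\le2s^2V$ choose a shortest one, and label it so that $s>0$. It has $0\le V<1$. We exclude each possible value of $P$ by bounding $s^2-\eta^2$ in the balance equation.

\emph{Long pairs, $P\ge3/2$.} We claim that, wherever the third vortex lies,
\begin{equation}
\label{eq:long}
s^2\big(2\sin^2\psi-u/P\big)\le\eta^2+\delta\nu^2 .
\end{equation}
At $\zeta=0$ both sides vanish. Otherwise $\sin^2\psi=u\tau^2\nu^2/|\zeta|^2$, and $u(2-u/P)\le P$ gives
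\begin{equation*}
2\sin^2\psi-\frac uP\le\Big(2-\frac uP\Big)\sin^2\psi\le P\,\frac{\tau^2\nu^2}{|\zeta|^2}.
\end{equation*}
On the other hand, with $b=P^{-1/2}$,
\begin{equation*}
\begin{aligned}
\eta^2+\delta\nu^2&=\delta s^2(b^2\tau^2+\nu^2)+b^2(s\tau+Pc\nu)^2\\
&\ge\delta s^2(1+b)^2\,\frac{\tau^2\nu^2}{|\zeta|^2},
\end{aligned}
\end{equation*}
by the Cauchy-Schwarz inequality. Since $b^2\le2/3$, we have $\delta(1+b)^2/P=1+b(2-2b^2-b^3)\ge1$, which proves Eq.~\eqref{eq:long}.

Equation~\eqref{eq:long} can be written as $s^2-\eta^2\le\delta\nu^2+s^2(\cos2\psi+u/P)$. Inserting it into Eq.~\eqref{eq:balance} and using Eq.~\eqref{eq:stab} yields $PS\ge2s^2M$. But $M-PV=\delta(1-V)>0$, so $S>2s^2V$, a contradiction.

\emph{Distance to the other vortices.} From now on $P<3/2$. Any pair strictly shorter than the chosen one, whose parameters we mark by primes, satisfies $S'\ge2s'^2V'$. It follows that $\delta'\ge0$. For $V'\le0$ this is clear from $\delta'=M'-V'$, and for $V'>0$ Eq.~\eqref{eq:conf} gives $8M'\ge10s'^2V'+8c'^2V'\ge8V'$. The squared length of a shorter pair is thus at least $4/(\kappa+1)=|d|^2/P$. Consequently, every third vortex obeys
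\begin{equation}
\label{eq:sep}
|\zeta\pm1|^2\ge R^2,\qquad R^2=\frac{4}{\max(1,P)} .
\end{equation}

This has two geometric consequences. The first is immediate:
\begin{equation}
\label{eq:inner}
\nu^2\ge R^2-1\qquad\text{if }|\tau|\le1 .
\end{equation}
The second is that, for any $r>0$ with $r(1+r)R^2\ge1$,
\begin{equation}
\label{eq:outer}
s^2-\eta^2\le r\nu^2\qquad\text{if }|\tau|>1 .
\end{equation}
To see this we may take $\tau>1$, by the symmetry $\zeta\to-\zeta$, and $t=s-\eta>0$, since otherwise the left side is not positive. Then $-c\nu=t+s(\tau-1)$ is a sum of positive terms, so $c^2\nu^2\ge t^2+s^2(\tau-1)^2$. Adding $s^2\nu^2$ gives $\nu^2\ge t^2+s^2R^2$. As $s^2-\eta^2=2st-t^2$,
\begin{equation*}
r\nu^2-(s^2-\eta^2)\ge(1+r)t^2-2st+rR^2s^2\ge0 .
\end{equation*}

\emph{Intermediate pairs, $5/4\le P<3/2$.} Choose $r=1/(R^2-1)=P/(4-P)$, for which $r(1+r)R^2=R^4/(R^2-1)^2>1$. Equations~\eqref{eq:inner} and \eqref{eq:outer} show that $s^2-\eta^2\le r\nu^2$ for every third vortex. The balance equation and $V+2\delta>(2P-1)V$ then give
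\begin{equation*}
S>2s^2V\,\frac{(4-P)(2P-1)}{4}.
\end{equation*}
On this interval $(4-P)(2P-1)\ge33/8$, so again $S>2s^2V$.

\emph{Short pairs, $P<5/4$, with $s^2\le c^2$.} Now $R^2>16/5$. Equation~\eqref{eq:outer} holds with $r=1/4$, and Eq.~\eqref{eq:inner} gives $\nu^2/4>11/20>s^2$ for $|\tau|\le1$. Thus $s^2-\eta^2\le\nu^2/4$ for every third vortex, and the balance equation gives
\begin{equation}
\label{eq:shallow}
5S\ge8s^2(V+2\delta).
\end{equation}
Together with $S\le2s^2V$ this implies $\delta\le V/8$. Hence $0<M\le9V/8$, and in particular $V>0$.

By Eq.~\eqref{eq:chi}, the $N-2$ numbers $\re(\chi_le^{-i\theta})$ add up to $cV$, while their squares add up to $K$. Since $N-2\le\kappa-1=2M/(1-V)$,
\begin{equation*}
K\ge\frac{c^2V^2}{N-2}\ge\frac49\,c^2V(1-V).
\end{equation*}
It follows that $6K+c^2V^2\ge c^2V$. Inserting this and Eq.~\eqref{eq:shallow} into the confinement bound, we get
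\begin{equation*}
c^2V\le8\delta\,(c^2-s^2)\le(c^2-s^2)V,
\end{equation*}
which is impossible because $s^2V>0$.

\emph{Short pairs, $P<5/4$, with $s^2>c^2$.} Let $m=s^2-c^2$, so that $0<m\le1$. We claim that every third vortex satisfies
\begin{equation}
\label{eq:steep}
s^2-\eta^2<\frac{\nu^2}{4}+\frac{mu}{P}.
\end{equation}
For $|\tau|>1$ this follows from Eq.~\eqref{eq:outer} with $r=1/4$, since $u>0$. For $|\tau|\le1$ we have $\nu^2>11/5$ and
\begin{equation*}
\frac4u=|\zeta-\zeta^{-1}|^2\le|\zeta|^2+2+|\zeta|^{-2}\le\nu^2+4 .
\end{equation*}
Therefore
\begin{equation*}
\frac{\nu^2}{4}+\frac uP\ge\frac{\nu^2}{4}+\frac{16}{5(\nu^2+4)}\ge\frac{11}{20}+\frac{16}{31}>1,
\end{equation*}
where we used that the second expression increases with $\nu^2$. Combining this inequality, with weight $m$, and $\nu^2/4>1/2$, with weight $1-m$, gives $\nu^2/4+mu/P>(1+m)/2=s^2$. This proves Eq.~\eqref{eq:steep}.

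The identity $m\cos2\psi+\cos^2(\psi-\theta)=\sin^2(\psi+\theta)$ shows that $-m\av{\cos2\psi}\le K$. The stability bound then gives $m\av u/P\le2m\delta+K$. There is at least one third vortex, so Eqs.~\eqref{eq:balance} and \eqref{eq:steep} yield the strict inequality
\begin{equation*}
2s^2(V+2\delta)<\tfrac54S+2m\delta+K .
\end{equation*}
Since $2s^2-m=1$, this reads $5S+4K>8(s^2V+\delta)$. The confinement bound, however, says that $5S+6K+c^2V^2\le8(s^2V+\delta)$.

Every case leads to a contradiction. This establishes Eq.~\eqref{eq:pair}, and with it statement (A).

\section{Vortex chain modes}
\label{sec:modes}

We now cross the threshold. For completeness we first recall the spectrum of the chain \cite{Calogero,Ahmed,Apolinario}. Its Hessian has a longitudinal block $1+L$ and a transverse block $\kappa-L$, where
\begin{equation}
(Lv)_j=\sum_{k\ne j}\frac{v_j-v_k}{(h_j-h_k)^2}.
\end{equation}
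Let $v_j=v(h_j)$ for a polynomial $v$ of degree $n\le N-1$, and write $v(x')=v(x)+v'(x)(x'-x)+G(x,x')(x'-x)^2$. Then Eq.~\eqref{eq:eq} gives
\begin{equation*}
(Lv)_j=h_jv'(h_j)-\sum_kG(h_j,h_k)+G(h_j,h_j).
\end{equation*}
The polynomial $G$ has total degree at most $n-2$. Hence $L$ is triangular in the basis of monomials, with eigenvalues $n=0,1,\dots,N-1$. Since $L$ is symmetric, its top eigenvector $\phi$ is orthogonal to all polynomials of degree at most $N-2$. By Lagrange interpolation $\phi_j\propto1/H_N'(h_j)$, and these components alternate in sign.

In suitable time units the cores move according to $\dot x_j=\partial W/\partial y_j$ and $\dot y_j=-\partial W/\partial x_j$, so the mode frequencies are
\begin{equation}
\omega_n=\sqrt{(n+1)(\kappa-n)} .
\end{equation}
The chain is stable precisely for $\kappa\ge N-1$.

At $\kappa=N-1$ the Hessian has a simple zero eigenvalue, which changes sign at a nonzero rate as $\kappa$ varies. The theorem on bifurcation from a simple eigenvalue \cite{CR} then applies to the analytic map $\nabla W$. It says that the equilibria near this point consist of the chain and one analytic curve, which can be parametrized by $\epsilon=\sum_j\phi_jy_j$. By the symmetry $y\to-y$, the functions $x_j$ and $\kappa$ are even in $\epsilon$ and the $y_j$ are odd. Thus
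\begin{equation}
\label{eq:branch}
\begin{gathered}
x_j=h_j+O(\epsilon^2),\qquad y_j=\epsilon\phi_j+O(\epsilon^3),\\
N-1-\kappa=\Gamma_N\epsilon^2+O(\epsilon^4)
\end{gathered}
\end{equation}
for some constant $\Gamma_N$.

The sum rule determines $\Gamma_N$ without any knowledge of the longitudinal relaxation. Put $t_{jk}=(\phi_j-\phi_k)/(h_j-h_k)$. Up to $O(\epsilon^4)$, we have $s_{jk}^2=\epsilon^2t_{jk}^2$ and $S_{jk}=\epsilon^2\sum_{l\ne j,k}(t_{lj}-t_{lk})^2$, because $S_{jk}$ is the sum of the squared sines of the subtended angles. Equation~\eqref{eq:sumrule} then shows that $\sum_jw_j^2=O(\epsilon^4)$. Each $w_j$ is odd in $\epsilon$, so this sum is in fact $O(\epsilon^6)$. Comparing the terms of order $\epsilon^4$, we obtain
\begin{multline}
\label{eq:Gamma}
\Gamma_N=\sum_{j<k}t_{jk}^2\Big[\frac12\sum_{l\ne j,k}(t_{lj}-t_{lk})^2\\
-t_{jk}^2+\phi_j^2+\phi_k^2\Big].
\end{multline}

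To find the sign of $\Gamma_N$, note that the balance equation gives $S-2s^2V\ge s^2(4\delta-\av1)$ in any equilibrium. At $\epsilon=0$ the pattern is stable and every $\chi$ is real, so Eq.~\eqref{eq:stab} implies $0<\av1\le2\delta$. By continuity, $4\delta-\av1$ stays above a positive constant for all pairs when $\epsilon$ is small. The right side of Eq.~\eqref{eq:sumrule} is then at least a positive multiple of $\sum_{j<k}s_{jk}^4$. Since $\phi$ is not constant, the $t_{jk}$ do not all vanish, and $\Gamma_N>0$. For each small $\Delta>0$ the curve therefore contains exactly two patterns, those of Eq.~\eqref{eq:zigzag}.

It remains to exclude stable patterns far from the chain, and here we use (A). Multiplying Eq.~\eqref{eq:eq} by $z_j$, summing, and taking the real part gives
\begin{equation}
\sum_j(x_j^2+\kappa y_j^2)=\frac{N(N-1)}{2},
\end{equation}
so equilibria are uniformly bounded. In a stable equilibrium Eq.~\eqref{eq:norm} also gives $|z_j-z_k|^{-2}=|T_{jk}|\le p$, so the vortices stay apart. Any sequence of stable equilibria with $\kappa\to N-1$ thus has a subsequence converging to a stable equilibrium at $\kappa=N-1$. By (A), the limit is the chain.

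Hence, for $\kappa$ close enough to $N-1$, all stable equilibria lie in the neighborhood covered by the bifurcation theorem. For $\kappa<N-1$ the chain is not stable, which leaves only the two zig-zags. A ground state exists and the two have equal energy, so both are ground states. This proves (B).

Along the branch, $dW/d\kappa=\frac12\sum_jy_j^2$. The ground-state energy is therefore constant for $\kappa\ge N-1$, and lies below this constant by $\Delta^2/(4\Gamma_N)+O(\Delta^3)$ for small $\Delta>0$. The transition is of second order for every $N\ge3$. For the minimizers of Eq.~\eqref{eq:U}, the sudden alignment described in Ref.~\cite{LoGullo} is a square-root singularity, with no jump in the positions.

Three vortices provide a simple check. Here $\phi=(1,-2,1)/\sqrt6$, and Eq.~\eqref{eq:Gamma} gives $\Gamma_3=2/3$. Solving Eq.~\eqref{eq:eq} directly for an isosceles triangle gives $\sum_jy_j^2=2/\kappa-1/(3-\kappa)=\frac32\Delta+O(\Delta^2)$, in agreement with Eq.~\eqref{eq:zigzag}.

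\section{Conclusions}

We have shown that the chain minimizes the TF energy of $N\ge3$ vortices exactly when $\lambda\le1/\sqrt{N-1}$. Equivalently, a trap of eccentricity $\lambda$ holds at most $1+\lambda^{-2}$ vortices in a ground state on its soft axis. Whenever the chain is stable it is the only stable pattern, and just past the threshold it is replaced by a single pair of zig-zags. Any relaxation that ends in a local minimum of the energy thus produces the same chain, whatever the initial arrangement. Our argument does not give the width of the window in (B), nor does it locate the rearrangements at weaker anisotropy reported in Ref.~\cite{LoGullo}.

The proof uses only the logarithmic repulsion and the quadratic confinement, so it applies to any system with the energy \eqref{eq:W}, including the charge clusters of Ref.~\cite{Apolinario}. It also has a purely algebraic form. Rescale any $N$ distinct complex numbers so that $I=\sum_j[x_j^2+(N-1)y_j^2]$ equals $N(N-1)/2$. Statement (A) and the value $\prod_{j<k}(h_j-h_k)^2=2^{-N(N-1)/2}\prod_{n=1}^Nn^n$ \cite{Szego} then give, on undoing the rescaling,
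\begin{equation}
\prod_{j<k}|z_j-z_k|^2\le\Big[\frac{I}{N(N-1)}\Big]^{N(N-1)/2}\prod_{n=1}^Nn^n .
\end{equation}
This extends the discriminant inequality of Stieltjes and Schur \cite{Szego} from real to complex roots. By (B), the coefficient $N-1$ in $I$ cannot be lowered.

\end{document}
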